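\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Power-associative algebras of observables\\ with a classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jordan, von Neumann and Wigner proved that a finite-dimensional formally real commutative algebra with associative powers is a Jordan algebra. We study the infinite-dimensional problem. As it stands, the statement becomes false. It is restored by the existence of a classical limit: in characteristic zero, every commutative power-associative deformation of an associative algebra without nilpotent elements is a special Jordan algebra. For differential deformations of smooth functions we show that, locally on a dense open set, the product is the anticommutator of an associative star product. Neither a Poisson bracket nor the Jacobi identity is assumed. Both follow from the associativity of powers.
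\end{abstract}

\section{Introduction}\label{sec:intro}
Jordan proposed to base quantum mechanics on a commutative product of observables. Polynomials of a single observable should be unambiguous, so this product has to be power-associative. Jordan, von Neumann and Wigner \cite{JNW} added two assumptions: a sum of squares of non-zero elements is not zero, and the dimension is finite. They derived the Jordan identity and found that, with one exception, the simple algebras of this kind come from anticommutators in associative algebras. Finite dimension excludes even one canonical pair. The problem of removing this assumption goes back to \cite{JNW,vN}, see also \cite{Segal}. Does power-associativity leave room for algebras of observables other than the familiar ones?

When the Jordan identity is postulated, the answer is given by Zelmanov's classification of prime Jordan algebras \cite{Zel}. Less is known about the step from power-associativity to the Jordan identity. Albert and Kokoris \cite{Al50,Ko56} studied it for finite-dimensional simple algebras, and Iochum and Loupias \cite{IL} carried it out for Banach algebras whose norm obeys the axioms of JB-algebras. These arguments use idempotents or spectral theory. They do not apply to the algebras of deformation quantization \cite{BFFLS}, which have no such norm and, on a connected phase space, no idempotents besides $0$ and $1$.

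Weak forms of associativity have been examined for non-commutative star products, where a bracket is given in advance. According to \cite{BBBS}, Weyl star products for magnetic monopoles violate $f\star(f\star f)=(f\star f)\star f$. For a commutative product this condition is empty. The work closest to ours is that of Vassilevich and Oliveira \cite{VO}, who proved that alternative star products are associative under mild assumptions. We borrow both parts of their method. First, a deformation of a function algebra has no nilpotent elements, as one sees from the lowest order in the deformation parameter, and this makes polynomial identities stronger than they look. Second, arbitrary functions are locally built from squared commutators, so that a property of the latter spreads to the whole algebra.

In this paper we apply the first idea to multiplication operators and use the second one to construct a commutator where none is given. We solve the problem for algebras that have a classical limit, which is the form it takes in deformation quantization. Our main result, Theorem \ref{T:main}, says that a commutative power-associative deformation of an associative algebra without nilpotent elements is a special Jordan algebra. No locality, continuity or positivity is required. On a manifold we then recover the associative star product and its Poisson bracket (Theorem \ref{T:star}). Without a classical limit the situation is different: we give a formally real power-associative algebra which is not Jordan.

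\section{Main definitions}\label{sec:def}
We work over a field $\K$ of characteristic zero. Unless stated otherwise, algebras are commutative and have a unit. We write $R_x$ for the multiplication by $x$ and
\begin{equation}
(x,y,z)=(xy)z-x(yz)
\end{equation}
for the associator. An algebra is \emph{power-associative} if $x^ix^j=x^{i+j}$ for all $x$, $i$, $j$. This property is equivalent to a set of multilinear identities, so it survives extensions of scalars. An algebra is \emph{Jordan} if $[R_x,R_{x^2}]=0$. It is \emph{special} if it embeds in an associative algebra, in general non-commutative, equipped with the product $\tfrac12(xy+yx)$. A real algebra is \emph{formally real} if $\sum x_i^2=0$ implies that all $x_i$ vanish.

A central role will be played by the operator
\begin{equation}
\Delta_x=R_{x^2}-R_x^2,\qquad \Delta_xy=(x,x,y). \label{Delta}
\end{equation}
One has $\Delta_x1=0$ and $\Delta_{x+t}=\Delta_x$ for $t\in\K$. The Jordan identity reads $[R_x,\Delta_x]=0$. The polarization $\Delta_{x,y}=R_{xy}-\tfrac12(R_xR_y+R_yR_x)$ determines the associator,
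\begin{equation}
3(x,y,z)=2\Delta_{x,y}z-2\Delta_{z,y}x. \label{pol}
\end{equation}

By a \emph{deformation algebra} we mean an algebra $A$ over $\K[\lambda]$ such that multiplication by $\lambda$ is injective, $\bigcap_N\lambda^NA=0$, and $B=A/\lambda A$ is associative. We call $B$ the \emph{classical limit} and denote the image of $x$ in $B$ by $\bar x$. The basic example is $B[[\lambda]]$ with a product
\begin{equation}
f\circ g=f\cdot g+\sum_{r=1}^\infty\lambda^rC_r(f,g), \label{circ}
\end{equation}
where the $C_r$ are arbitrary symmetric bilinear maps with $C_r(1,g)=0$. If $B=C^\infty(M)$ is the algebra of real functions on a manifold and the $C_r$ are bidifferential operators, we speak of a \emph{differential deformation} on $M$.

A linear operator on a commutative associative algebra is a \emph{differential operator of order at most $r$} if all its $(r+1)$-fold commutators with multiplication operators vanish.

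\section{Powers of one element}\label{sec:powers}
Let $x$ be an element of a power-associative algebra. Put $a=R_x$, $b=R_{x^2}$, $\Delta=b-a^2$ and $R_n=R_{x^n}$. Define $L_ny$ as the term linear in $t$ in $(x+ty)^n$. Linearization of $x^ix^j=x^{i+j}$ gives the classical recursion, cf.\ \cite{Al48,Al50},
\begin{equation}
L_{i+j}=R_iL_j+R_jL_i,\qquad L_1=1. \label{rec}
\end{equation}
In particular, $L_2=2a$, $L_3=3a^2+\Delta$, $L_4=4ba$, and for $n\geq3$
\[
L_{n+1}=bL_{n-1}+2R_{n-1}a,\qquad R_n=L_{n+1}-aL_n .
\]
Hence all $R_n$ are universal homogeneous polynomials in $a$ and $\Delta$. The first two are
\begin{equation}
R_3=a^3+4\Delta a-a\Delta,\qquad R_4=b^2+10\Delta a^2-6a\Delta a. \label{R34}
\end{equation}
If $\Delta=0$, then $R_n=a^n$, the coefficient being fixed by the case $x=1$.

We denote the commutator with $a$ by a prime, $T'=[a,T]$. Thus the Jordan identity is $\Delta'=0$.

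\begin{lemma}\label{L:ids}
In a power-associative algebra
\begin{eqnarray}
&&\Delta'''=\Delta'\Delta-3\Delta\Delta', \label{I1}\\
&&2\Delta\Delta''=3(\Delta')^2. \label{I2}
\end{eqnarray}
\end{lemma}
\begin{proof}
By using $aT=Ta+T'$, any polynomial in $a$ and $\Delta$ can be brought to the form $\sum_jP_ja^j$, where the $P_j$ are polynomials in $\Delta,\Delta',\Delta'',\dots$ Suppose that it vanishes for all $x$. The shift $x\to x+t$ gives $\sum_jP_j(a+t)^j=0$ for all $t$, so every $P_j$ vanishes. In particular $P_0=0$. Therefore we may discard all terms that end with $a$.

Eq.\ (\ref{rec}) gives two expressions for each of $L_6$ and $L_7$,
\[
2R_3L_3=bL_4+R_4L_2,\qquad R_3L_4+R_4L_3=bL_5+R_5L_2 ,
\]
where $L_5=bL_3+R_3L_2$. Both $L_2$ and $L_4$ end with $a$, and $L_3$ may be replaced by $\Delta$. What remains is $R_3\Delta$ in the first relation and $(R_4-b^2)\Delta$ in the second. By (\ref{R34}), their parts $P_0$ are
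\[
\Delta'''+4\Delta\Delta'-(\Delta^2)'\qquad\mbox{and}\qquad 10\Delta\Delta''-6(\Delta\Delta')'.
\]
Setting them to zero we obtain (\ref{I1}) and (\ref{I2}).
\end{proof}

The commutator of (\ref{I2}) with $a$ provides one more identity,
\begin{equation}
2\Delta\Delta'''=\Delta'\Delta''+3\Delta''\Delta'. \label{I3}
\end{equation}

\section{Infinitesimal deformations}\label{sec:inf}
Let $B=\K[X_1,\dots,X_n]$ with $n\geq2$, let $E$ be a $B$-module, and let $C:B\times B\to E$ be a symmetric bilinear map with $C(1,g)=0$. Equip $B\oplus E$ with the product
\begin{equation}
(f,u)(g,v)=\bigl(fg,\ fv+gu+C(f,g)\bigr). \label{ext}
\end{equation}
There is a unique expansion $C(f,g)=\sum\partial^\alpha f\,\partial^\beta g\;\varphi_{\alpha\beta}$ with $\varphi_{\alpha\beta}\in E$. The sum may be infinite, but it terminates on any two polynomials. We call the formal series $\varphi(\xi,\eta)=\sum\varphi_{\alpha\beta}\xi^\alpha\eta^\beta$ the symbol of $C$. The associator of (\ref{ext}) depends on the components in $B$ only. Its symbol is
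\begin{equation}
\delta\varphi(\xi,\eta,\zeta)=\varphi(\xi,\eta)+\varphi(\xi+\eta,\zeta)-\varphi(\eta,\zeta)-\varphi(\xi,\eta+\zeta).
\end{equation}

\begin{lemma}\label{L:five}
If the product (\ref{ext}) is power-associative, then $\delta\varphi$ is a polynomial of degree at most five.
\end{lemma}
\begin{proof}
Each multilinear identity of power-associative algebras says that a certain integer combination of the series $\varphi(\sum_{i\in I}\xi_i,\sum_{j\in J}\xi_j)$ vanishes. These conditions are preserved by linear functionals on $E$, by passing to homogeneous components, and by the action of $GL_n$. So we may assume that $\varphi$ is a scalar polynomial of degree $d\geq6$, and we have to prove that $\delta\varphi=0$. Such a $\varphi$ defines a power-associative product $fg+\theta C(f,g)$ on $B[\theta]/(\theta^2)$.

Since $\delta$ commutes with $GL_n$, it is enough to consider highest weight vectors. They have the form
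\[
\varphi=(\xi_1\eta_2-\xi_2\eta_1)^j\,p(\xi_1,\eta_1),\qquad p(t,s)=(-1)^jp(s,t),
\]
with $p$ homogeneous of degree $d-2j$. Take $x=X_1$. If $j=0$, then $\delta\varphi$ involves only the first components of $\xi,\eta,\zeta$. It vanishes because the powers of $x$ associate.

Let $j\geq1$, and put
\[
\beta(s,t)=s^jp(s,t)=\sum_i\frac{s^i}{i!}\,\beta_i(t).
\]
This polynomial has degree $m=d-j$. The powers of $x$ are undeformed, and for $f=f(X_1)$
\begin{equation}
R_f=f+\theta\sum_{i\geq1}\frac{f^{(i)}}{i!}\,\beta_i(\partial_1)\,\partial_2^j . \label{Rf}
\end{equation}
Hence $\Delta=\theta\gamma(\partial_1)\partial_2^j$, where $\gamma=\beta_2-\dot\beta_1$ is homogeneous of degree $m-2$ and the dot stands for $\dd/\dd t$.

Suppose first that $\gamma=0$. Then $R_i=a^i$ for all $i$, and (\ref{Rf}) gives $\beta(s,t)=\int_t^{t+s}\beta_1$. If $j\geq2$, we have $\beta_1=0$. If $j=1$, the antisymmetry of $p$ gives $\beta(t,t)=0$, and the monomial $\beta_1$ is zero again. In both cases $\varphi=0$.

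Suppose now that $\gamma\neq0$. Since $\theta^2=0$, Eq.\ (\ref{I1}) says that the third derivative of $\gamma$ vanishes. Thus $m\leq4$ and $j=d-m\geq2$. It follows that $\beta_1=0$ and $\beta_2=\gamma\neq0$, which leaves only $j=2$, $m=4$ and $\beta_2=\kappa t^2$ with $\kappa\neq0$. By (\ref{R34}),
\[
R_4=a^4+a^2\Delta-6a\Delta a+11\Delta a^2 ,\qquad a=X_1 .
\]
Comparing with (\ref{Rf}) at $X_1=0$ we get $\beta_4=11\ddot\beta_2=22\kappa$. The coefficients of $t^2$ and $s^2$ in $p$ are then $\kappa/2$ and $11\kappa/12$. This contradicts the symmetry of $p$.
\end{proof}

To use this Lemma for arbitrary algebras, we turn it into identities. Let $\F$ be the free commutative power-associative algebra with unit on countably many generators. Consider the expressions formed from the generators by taking products and associators. Let $\F^N$ be the span of those in which the associator is used at least $N$ times. If all associators of a power-associative deformation algebra $A$ lie in $\lambda^kA$, then the elements of $\F^N$ take values in $\lambda^{kN}A$. An element $\Phi\in\F$ which is linear in a generator $y$ will be viewed as an operator acting on $y$.

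\begin{lemma}\label{L:diff}
Let $w_1,w_2,\dots$ be generators other than $y$.\\
(a) For any $\Phi$ linear in $y$ and any $N$ there is an $r$ such that
\[
[R_{w_1},[\dots,[R_{w_r},\Phi]\dots]]\,y\in\F^N .
\]
(b) For $\Phi=[R_x,\Delta_x]$, with $x$ a generator, and $N=2$ one can take $r=3$.
\end{lemma}
\begin{proof}
Only finitely many generators are involved at a time. The algebra $\F/\F^1$ is a polynomial algebra, and $\F/\F^2$ is its extension of the form (\ref{ext}) with $E=\F^1/\F^2$. By Lemma \ref{L:five}, the sixfold commutators of the associator with multiplications, taken in any one of its arguments, lie in $\F^2$.

This is a multilinear statement, and we may substitute in it elements of any $\F^i$. Therefore, on the commutative associative algebra $\bigoplus_N\F^N/\F^{N+1}$ the associator induces an operation of degree one which is a differential operator of order at most five in each argument. An expression with $N$ associators induces a composition of multiplications and of at most $N$ such operators. Its $(5N+1)$-fold commutators thus belong to $\F^{N+1}$. Repeating this step we get (a).

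For (b), note that $(x,y,x)=0$ by commutativity, so that
\[
[R_x,\Delta_x]y=2x(x,y,x)-(x,y,x^2).
\]
We compute the right hand side in $\F^1/\F^2$. Each term of $\delta\varphi$ differentiates each argument at least once, since associators containing $1$ vanish. The terms with a single derivative on the third argument cancel. In the others at least three derivatives act on $x$ and $x^2$, and at most two are left for $y$.
\end{proof}

\section{The Jordan identity}\label{sec:jordan}
Let $A$ be a power-associative deformation algebra. We assume at first that its classical limit $B$ is an integral domain.

Let $\mathcal{M}$ be the algebra of operators on $A$ generated over $\K[\lambda]$ by the $R_x$. For a non-zero $T\in\mathcal{M}$ let $v(T)$ be the largest $v$ with $TA\subset\lambda^vA$. Then $\lambda^{-v(T)}T$ induces a non-zero operator $\bar T$ on $B$. By Lemma \ref{L:diff}(a) it is a differential operator. Denote its order by $d(T)$. The principal symbol
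\[
\sigma_T(y)=\frac1{d(T)!}\,[\dots[[\bar T,y],y],\dots,y]\qquad(d(T)\mbox{ commutators})
\]
is a non-zero homogeneous polynomial map $B\to B$ of degree $d(T)$. Such maps generate a commutative domain, as one sees by restricting them to lines. Principal symbols multiply under composition. So, if we set $\ell(T)=\lambda^{v(T)}\sigma_T$, then for non-zero $S,T\in\mathcal{M}$ and integers $m+n\neq0$
\begin{equation}
mST+nTS\neq0,\qquad \ell(mST+nTS)=(m+n)\,\ell(S)\,\ell(T). \label{lead}
\end{equation}
Since $\Delta_x1=0$, we also have
\begin{equation}
d(\Delta_x)\geq1\qquad\mbox{whenever}\qquad\Delta_x\neq0. \label{dpos}
\end{equation}

\begin{lemma}\label{L:dom}
A power-associative deformation algebra whose classical limit is a domain is a Jordan algebra.
\end{lemma}
\begin{proof}
Suppose that $[R_{x_2},\Delta_{x_2}]\neq0$ for some $x_2$. Let $k\geq1$ be the largest integer such that all associators lie in $\lambda^kA$. By (\ref{pol}) there is an $x_1$ with $v(\Delta_{x_1})=k$. For all but finitely many $t\in\K$ the element $x=x_1+tx_2$ has both properties, $v(\Delta)=k$ and $\Delta'\neq0$.

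By (\ref{I1}), (\ref{I2}) and (\ref{lead}), the operators $\Delta''$ and $\Delta'''$ are non-zero as well. The leading terms of (\ref{I1}), (\ref{I2}) and (\ref{I3}) are
\[
\ell(\Delta''')=-2\ell(\Delta)\ell(\Delta'),\qquad
2\ell(\Delta)\ell(\Delta'')=3\ell(\Delta')^2,\qquad
\ell(\Delta)\ell(\Delta''')=2\ell(\Delta')\ell(\Delta'').
\]
The first and the third equations give $\ell(\Delta'')=-\ell(\Delta)^2$. The second one then becomes
\begin{equation}
3\,\ell(\Delta')^2=-2\,\ell(\Delta)^3 .
\end{equation}
Thus $v(\Delta')=3k/2$ and $2d(\Delta')=3d(\Delta)$. Together with (\ref{dpos}) this implies $d(\Delta')\geq3$. On the other hand, by Lemma \ref{L:diff}(b) the triple commutators of $\Delta'$ with multiplications take values in $\lambda^{2k}A$. Since $2k>v(\Delta')$, we get $d(\Delta')\leq2$, which is a contradiction.
\end{proof}

To see that $A$ is special, we use the following result \cite{Zel}. A Jordan algebra is called non-degenerate if $2R_x^2-R_{x^2}\neq0$ for all $x\neq0$.

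\begin{theorem}[Zelmanov]
A prime non-degenerate Jordan algebra of characteristic zero is either special, or becomes a 27-dimensional exceptional simple algebra after the non-zero elements of its center are inverted.
\end{theorem}

Our algebra $A$ has no zero divisors, since $B$ has none. Hence it is prime, and it is non-degenerate because $(2R_x^2-R_{x^2})1=x^2$. In the second case of the Theorem there would be a non-zero $\Delta_x$ and a relation $\sum_iR_{z_i}\Delta_x^i=0$ with central $z_i$, not all zero. By (\ref{dpos}) the non-zero terms of this sum have distinct orders $d=i\,d(\Delta_x)$, so those with the smallest $v$ cannot cancel. Therefore $A$ is special.

It remains to replace the absence of zero divisors in $B$ by the absence of nilpotent elements. This is done by a localization.

\begin{lemma}\label{L:loc}
Let $A$ be a power-associative deformation algebra whose classical limit has no non-zero nilpotent elements. Then $A$ embeds in a direct product of power-associative deformation algebras whose classical limits are domains.
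\end{lemma}
\begin{proof}
Fix a minimal prime ideal $\mathfrak{p}$ of $B$. Let $\mathcal{S}$ be the set of finite products of operators $R_s$ with $\bar s\notin\mathfrak{p}$, and put
\[
A^N=\{z\in A:\ Gz\in\lambda^NA\ \mbox{ for some }G\in\mathcal{S}\}.
\]

Let $\Phi(z,\dots)$ be a polynomial operation on $A$, linear in $z$ and possibly containing fixed elements of $A$. We claim that for any $G\in\mathcal{S}$ and any $N$ there are $G_1\in\mathcal{S}$ and a polynomial operation $\Phi_1$ such that
\begin{equation}
G_1\Phi(z,\dots)\equiv\Phi_1(Gz,\dots)\pmod{\lambda^NA} \label{ore}
\end{equation}
for all values of the arguments. For $G=R_s$ this follows from
\[
R_s^r\Phi=\sum_{i=0}^r\binom{r}{i}(\mathrm{ad}\,R_s)^i(\Phi)\,R_s^{r-i},
\]
since by Lemma \ref{L:diff}(a) the term with $i=r$ vanishes modulo $\lambda^N$ for large $r$. For a general $G$ we treat the factors one by one. This construction preserves multilinearity, and $\Phi_1$ comes from $\F^1$ if $\Phi$ does.

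Let $Gz$ and $\tilde G\tilde z$ belong to $\lambda^NA$. By (\ref{ore}), applied to the operation $\Phi=G$ and to $\tilde G$, there is a $G_1$ with $G_1G\tilde z\in\lambda^NA$. Hence $A^N$ is a subspace. Applying (\ref{ore}) successively to each argument of the product and of the associator, we obtain
\[
A^iA^j\subset A^{i+j},\qquad (A^i,A^j,A^l)\subset A^{i+j+l+1}.
\]
So $\mathrm{gr}\,A=\bigoplus_{N\geq0}A^N/A^{N+1}$ is commutative and associative.

Every element of $\mathfrak{p}$ is annihilated by an element outside $\mathfrak{p}$, because $\mathfrak{p}$ is minimal and $B$ has no nilpotent elements. Consequently,
\begin{equation}
\lambda^Nz\notin A^{N+1}\qquad\mbox{if and only if}\qquad\bar z\notin\mathfrak{p}. \label{crit}
\end{equation}
It follows that any non-zero homogeneous element of $\mathrm{gr}\,A$ has a multiple which is the class of some $\lambda^Nz$ with $\bar z\notin\mathfrak{p}$. By (\ref{crit}) the product of two such classes is not zero. Thus $\mathrm{gr}\,A$ is a domain.

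Let $I_{\mathfrak{p}}=\bigcap_NA^N$, and set $A^N=A$ for $N<0$. The Rees algebra
\[
\bigoplus_{N\in\mathbb{Z}}(A^N/I_{\mathfrak{p}})\,\mu^{-N}\ \subset\ (A/I_{\mathfrak{p}})[\mu,\mu^{-1}]
\]
is a power-associative deformation algebra over $\K[\mu]$. Its classical limit is $\mathrm{gr}\,A$, and it contains $A/I_{\mathfrak{p}}$. Finally, a non-zero element of $A$ has the form $\lambda^Nz$ with $\bar z\neq0$, and $\bar z$ lies outside some minimal prime $\mathfrak{p}$. By (\ref{crit}), the ideals $I_{\mathfrak{p}}$ have zero intersection.
\end{proof}

Products and subalgebras of special Jordan algebras are special. This completes the proof of our main result.

\begin{theorem}\label{T:main}
Let $A$ be a commutative power-associative deformation algebra over a field of characteristic zero. If the classical limit of $A$ has no non-zero nilpotent elements, then $A$ is a special Jordan algebra.
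\end{theorem}

The Theorem covers all power-associative products (\ref{circ}) on functions on a manifold or on a reduced affine variety, singular or not, with no conditions on the form of the $C_r$. Through the Rees algebra it also covers power-associative algebras with an exhaustive and separated $\mathbb{Z}$-filtration whose graded algebra is associative and has no nilpotent elements.

\section{The Poisson bracket}\label{sec:bracket}
In this section $\circ$ is a power-associative differential deformation on a manifold $M$. Powers, associators and the operators $R_f$, $\Delta_f$ refer to $\circ$. Coefficients of formal series are written as $w=\sum_r\lambda^rw_r$. The product restricts to any open subset, and there it is special Jordan by Theorem \ref{T:main}. So we can check identities in an associative algebra whose anticommutator is $\circ$.

In such an algebra put $\langle f,g\rangle=\tfrac12(fg-gf)$. Then
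\[
\Delta_fy=\langle f,\langle f,y\rangle\rangle,\qquad [R_f,R_g]y=\langle\langle f,g\rangle,y\rangle .
\]
In particular, $[R_f,R_g]$ is a derivation of $\circ$. The element $\langle f,g\rangle$ need not belong to our algebra, but its square does. Indeed,
\begin{equation}
S_f(g,h):=\tfrac12\bigl(\Delta_f(g\circ h)-g\circ\Delta_fh-h\circ\Delta_fg\bigr) \label{S}
\end{equation}
is equal to $\langle f,g\rangle\circ\langle f,h\rangle$. We write $S(f,g)=S_f(g,g)$. Applying $\Delta_f$ to $\langle f,g\rangle^2$ gives
\begin{equation}
2(\Delta_fg)^2=\Delta_fS(f,g)-2S_f(g,\Delta_fg). \label{nil}
\end{equation}
Next, let $U_w=R_{w^2}-2\Delta_w$, which is the map $y\mapsto wyw$. Similarly, $R_{S(f,g)}-2[R_f,R_g]^2$ is the map $y\mapsto\langle f,g\rangle\,y\,\langle f,g\rangle$. Hence
\begin{equation}
U_w^2=U_{w^2},\qquad \bigl(R_{S(f,g)}-2[R_f,R_g]^2\bigr)^2=U_{S(f,g)}. \label{UU}
\end{equation}

Fix an open set $V$ on which $\circ$ is not associative. Let $\lambda^k\alpha$ be the lowest non-zero term of the associator on $V$.

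\begin{lemma}\label{L:Q}
On $V$ one has $S(f,g)=\lambda^kQ(\dd f_0,\dd g_0)+\mathcal{O}(\lambda^{k+1})$, where $Q$ is a smooth field of forms which are quadratic in each of the two covectors. The field $Q$ is not identically zero.
\end{lemma}
\begin{proof}
The map $\alpha$ is a derivation of the pointwise product in its middle argument, since $(f,y,g)=[R_g,R_f]y$. In any algebra
\[
(ab,c,d)-(a,bc,d)+(a,b,cd)=a(b,c,d)+(a,b,c)d .
\]
At the order $\lambda^k$ this gives, with pointwise products,
\[
\alpha(a,b,cd)-c\,\alpha(a,b,d)-d\,\alpha(a,b,c)=a\,\alpha(b,c,d)+b\,\alpha(a,c,d)-\alpha(ab,c,d).
\]
The left hand side is a derivation in $b$ and is symmetric in $c,d$. The right hand side is a derivation in $c$ and is symmetric in $a,b$. So both are derivations in all four arguments. For $a=b=f_0$ and $c=d=g_0$ we get twice the coefficient of $\lambda^k$ in $S(f,g)$.

If $Q=0$ on $V$, then (\ref{nil}) shows that $(\Delta_fg)^2=\mathcal{O}(\lambda^{2k+1})$. Then $\Delta_fg=\mathcal{O}(\lambda^{k+1})$, and $\alpha=0$ by (\ref{pol}), contrary to the choice of $k$.
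\end{proof}

\begin{lemma}\label{L:root}
Suppose that $S(f,g)=\epsilon\lambda^kw^2$ on an open subset of $V$, where $\epsilon=\pm1$ and $w_0$ has no zeros. Then the derivation $K=\lambda^{-k}[R_f,R_g]$ satisfies $\Delta_w=\epsilon\lambda^kK^2$ on this subset.
\end{lemma}
\begin{proof}
By (\ref{UU}), the operators $T_1=R_{w^2}-2\epsilon\lambda^kK^2$ and $T_2=R_{w^2}-2\Delta_w$ have equal squares. Modulo $\lambda$ both are the multiplication by $\phi=w_0\cdot w_0$. Suppose that $T_1-T_2$ has a non-zero lowest coefficient $Z$. From $T_1(T_1-T_2)+(T_1-T_2)T_2=0$ we get $\phi Z+Z\phi=0$. This is impossible, because $Z$ is a differential operator and $\phi$ has no zeros. Thus $T_1=T_2$.
\end{proof}

Let us now construct the commutator near a point $x_0\in V$ at which $Q\neq0$. Choose functions $f$ and $g$ with $Q(\dd f,\dd g)\neq0$ at $x_0$, and let $\epsilon$ be the sign of this number. Near $x_0$ the equation
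\[
u^2=\epsilon\lambda^{-k}S(f,g),\qquad u_0=\sqrt{\epsilon Q(\dd f,\dd g)},
\]
can be solved for $u$ order by order. We can also prescribe $\dd u_0(x_0)$. Indeed, add to $g$ a function with a critical point at $x_0$ and Hessian $H$. The differential of $Q(\dd f,\dd g)$ at $x_0$ changes by $2H(Z,\cdot)$, where the vector $Z$ is obtained by polarizing $Q(\dd f,\cdot)$ at $\dd g$. Since $\dd g(Z)=Q(\dd f,\dd g)\neq0$, any covector is obtained in this way. We arrange that $\dd u_0=\dd f$ at $x_0$.

Lemma \ref{L:root} provides a derivation $D$ with $\Delta_u=\epsilon\lambda^kD^2$. By (\ref{S}), for every $h$,
\begin{equation}
S(u,h)=\epsilon\lambda^k(Dh)^2. \label{Su}
\end{equation}
The zeroth order term of $D$ is a vector field $Y$. It does not vanish at $x_0$, by (\ref{Su}) with $h=g$. Take a small relatively compact coordinate cube $W$ around $x_0$ in which $Y=\partial/\partial q$ for one of the coordinates $q$. Integrating in $q$ order by order, we see that $D$ maps $C^\infty(W)[[\lambda]]$ onto itself.

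Put $K_h=\lambda^{-k}[R_u,R_h]$. By (\ref{Su}) and Lemma \ref{L:root},
\begin{equation}
\Delta_{Dh}=\epsilon\lambda^kK_h^2 \label{key}
\end{equation}
wherever $Yh_0\neq0$. At a given point this applies to $h+tq$ for all real $t$ but one. Both sides are polynomial in $t$, so (\ref{key}) holds on $W$ for all $h$. In particular, $Dh=0$ implies $K_h^2=0$. The lowest coefficient of a non-zero derivation is a non-zero vector field, whose square is not zero, and therefore $K_h=0$. We conclude that
\begin{equation}
\{w,y\}:=K_hy\qquad\mbox{for}\qquad w=Dh
\end{equation}
is a well defined $\mathbb{R}[[\lambda]]$-bilinear operation on $C^\infty(W)[[\lambda]]$. The operator $D_w=\{w,\cdot\}$ is a derivation of $\circ$, and
\begin{equation}
\Delta_w=\epsilon\lambda^kD_w^2,\qquad S(w,y)=\epsilon\lambda^k\{w,y\}^2. \label{DS}
\end{equation}
Since $S(w,w)=0$ and there are no nilpotent elements, $\{w,w\}=0$. Thus the bracket is antisymmetric. Each of its coefficients is a differential operator in $y$ of order bounded independently of $w$. By antisymmetry the same is true in $w$, so the coefficients are bidifferential. The zeroth one is a bivector $P$. Comparing (\ref{Su}) with (\ref{DS}) we find $P(\dd u_0,\cdot)=\pm Y$. Hence $P$ has no zeros in $W$, and $D_u$ is surjective.

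Adjoin a scalar $\nu$ with $\nu^2=\epsilon\lambda^k$ and define the non-commutative product
\begin{equation}
f\star g=f\circ g+\nu\{f,g\}. \label{star}
\end{equation}
This is the usual way to combine a Jordan product with a bracket \cite{AS,GP}. In those works the bracket and its relation to the associator are postulated.

\begin{lemma}\label{L:ass}
The product (\ref{star}) is associative.
\end{lemma}
\begin{proof}
The left star multiplication by $f$ is $R_f+\nu D_f$. Since $D_ff=0$, the operators $R_f$ and $D_f$ commute. Also $D_{f^2}y=-D_y(f^2)=2R_fD_fy$. With (\ref{DS}) this gives
\[
(R_f+\nu D_f)^2=R_f^2+\Delta_f+2\nu R_fD_f=R_{f^2}+\nu D_{f^2},
\]
that is, $f\star(f\star y)=(f\star f)\star y$. The change $\nu\to-\nu$ gives $(y\star f)\star f=y\star(f\star f)$. By polarization both identities extend to elements containing $\nu$. So the product is alternative.

We finish by the argument of \cite{VO}, in a shorter form. By a theorem of Kleinfeld \cite{Kl}, see also \cite{ZSSS}, in an alternative algebra the fourth power of a commutator lies in the nucleus: all associators containing it vanish. Any $w\in C^\infty(W)[[\lambda]]$ equals $D_uh$ for some $h$, and then $2\nu w=u\star h-h\star u$. Thus $w^4$ lies in the nucleus for every $w$. The coefficient of $t^3$ in $(w+t)^4$ shows that $w$ lies in the nucleus as well.
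\end{proof}

By Lemma \ref{L:Q}, any open set on which $\circ$ is not associative contains a point to which this construction applies. This proves the existence part of the following statement.

\begin{theorem}\label{T:star}
Let $\circ$ be a commutative power-associative differential deformation on a manifold $M$. Each point of a dense open subset of $M$ has a connected neighborhood on which one of the following holds.\\
(a) The product $\circ$ is associative.\\
(b) There are an integer $k\geq1$, a sign $\epsilon$, and an antisymmetric bracket
\[
\{f,g\}=P(\dd f,\dd g)+\mathcal{O}(\lambda)
\]
with bidifferential coefficients and a nowhere vanishing bivector $P$, such that $f\circ g+\nu\{f,g\}$ with $\nu^2=\epsilon\lambda^k$ is associative.\\
In case (b) the bracket is unique up to sign, and both the bracket and $P$ satisfy the Jacobi identity.
\end{theorem}
\begin{proof}
The Jacobi identity follows from associativity. Any bracket as in (b) is a derivation of $\circ$ in each argument and satisfies $S(f,g)=\epsilon\lambda^k\{f,g\}^2$. This fixes $k$ and $\epsilon$, and it fixes $P$ up to sign. If two brackets have the same $P$, the lowest term of their difference is a bivector $P_1$ with $P(\xi,\eta)P_1(\xi,\eta)=0$ for all covectors $\xi,\eta$. Since $P$ has no zeros, $P_1=0$.
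\end{proof}

The ordinary Hermitian star products correspond to $k=2$ and $\epsilon=-1$, that is, to $\nu=i\lambda$.

\section{Counterexamples}\label{sec:ex}
We first show that Theorem \ref{T:star} cannot be made global. Let $\circ$ be the anticommutator of the Moyal product $\exp(i\lambda P)$ on the plane with canonical coordinates $q,p$. It is even in $P$, so it is invariant under $(q,p)\mapsto(q+1,-p)$ and descends to the M\"obius band. There the sign of the bracket cannot be chosen globally. The same product preserves $\mathbb{R}[q,z]$ with $z=p^2$. On this subalgebra its coefficients are bidifferential operators with polynomial coefficients, and they define a Jordan deformation on the whole $(q,z)$ plane. One finds $Q=-4z(\xi_q\eta_z-\xi_z\eta_q)^2$. This changes sign at $z=0$, so neither (a) nor (b) holds near this line.

Theorem \ref{T:main} fails if the classical limit has nilpotent elements. Take $B=\K[X_1,X_2,\theta]/(\theta^2)$ and define a product on $B[\lambda]$ by
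\begin{equation}
f\circ g=f\cdot g+\lambda\theta\bigl(\{\partial_1^2f,g\}+\{\partial_1^2g,f\}\bigr),
\qquad \{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g .
\end{equation}
The expression $\Delta_x(x^2)$ has degree four in $x$, contains four derivatives in total, and does not change under $x\to x+t$. Hence it involves first derivatives of $x$ only. It vanishes for linear $x$, and therefore for all $x$. In characteristic zero a commutative algebra with the identity $\Delta_x(x^2)=0$ is power-associative \cite{Al48}. However, for $x=X_1$ one gets $\Delta=2\lambda\theta\,\partial_1\partial_2$ and $\Delta'=-2\lambda\theta\,\partial_2\neq0$. The same computation shows that Theorem \ref{T:main} has no analogue for first order deformations.

Finally, we show that an associative classical limit cannot be traded for formal reality. We use a Wronskian, a device known from the algebras of Kokoris in prime characteristic \cite{Ko52} and from Kurepa's work on the parallelogram law \cite{Ku}. What we add is positivity. Let $F=\mathbb{R}[t][[\lambda]]$, and for $u,v\in F\times F$ put
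\begin{equation}
\beta(u,v)=u_1v_1+u_2v_2+\tfrac{\lambda}{2}\,(\dot u_1v_2-u_1\dot v_2+\dot v_1u_2-v_1\dot u_2).
\end{equation}
On $A=F\oplus(F\times F)$ consider the commutative product
\begin{equation}
(f+u)(g+v)=fg+\beta(u,v)+fv+gu. \label{spin}
\end{equation}
At $\lambda=0$ this is the anticommutator of real symmetric $2\times2$ matrices depending on $t$.

\begin{theorem}
The algebra (\ref{spin}) is power-associative and formally real, but it is not a Jordan algebra.
\end{theorem}
\begin{proof}
A direct computation gives $\beta(fu,gu)=fg\,\beta(u,u)$ for $f,g\in F$. Hence $F+Fu$ is a homomorphic image of the associative algebra $F[z]/(z^2-\beta(u,u))$. Every element lies in such a subalgebra, so $A$ is power-associative.

Let $x_i=f_i+u_i$ be finitely many elements, not all zero, and let $\lambda^r$ be the lowest power occurring in them. The component of $\sum x_i^2$ in $F$ starts with $\lambda^{2r}$ times a sum of squares of real polynomials, not all zero. Thus $A$ is formally real.

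Take $x=t+e_1$ and $y=e_2$, where $e_1,e_2$ is the standard basis of $F\times F$. Then $x^2=t^2+1+2te_1$, $xy=te_2$ and $x^2y=\lambda+(t^2+1)e_2$. It follows that
\[
x(x^2y)-x^2(xy)=\lambda e_1\neq0 ,
\]
and the Jordan identity is violated.
\end{proof}

\section{Conclusions}
We have examined whether power-associativity can produce new algebras of observables in infinite dimension. Under the remaining axioms of Jordan, von Neumann and Wigner alone it can, as the algebra (\ref{spin}) shows. It cannot if the algebra has an associative classical limit without nilpotent elements. In that case one always gets a special Jordan algebra. For differential deformations on a manifold, the commutative product also determines the commutator, locally and up to sign, on a dense open subset of the region where it is not associative. The Poisson bracket and the Jacobi identity are then consequences of the associativity of powers. We have not classified the behavior on the remaining nowhere dense set, where the examples above show that a smooth bracket need not exist.

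\begin{thebibliography}{99}
\bibitem{Al48}
Albert, A.~A.: Power-associative rings.
Trans.\ Amer.\ Math.\ Soc.\ {\bf 64}, 552-593 (1948).

\bibitem{Al50}
Albert, A.~A.: A theory of power-associative commutative algebras.
Trans.\ Amer.\ Math.\ Soc.\ {\bf 69}, 503-527 (1950).

\bibitem{AS}
Alfsen, E.~M., Shultz, F.~W.: On orientation and dynamics in operator algebras. Part I.
Commun.\ Math.\ Phys.\ {\bf 194}, 87-108 (1998).

\bibitem{BFFLS}
Bayen, F., Flato, M., Fronsdal, C., Lichnerowicz, A., Sternheimer, D.:
Deformation theory and quantization. I. Deformations of symplectic structures.
Annals Phys.\ {\bf 111}, 61 (1978).

\bibitem{BBBS}
Bojowald, M., Brahma, S., B\"uy\"uk\c{c}am, U., Strobl, T.:
Monopole star products are non-alternative.
JHEP {\bf 1704}, 028 (2017) [arXiv:1610.08359].

\bibitem{GP}
Grgin, E., Petersen, A.: Duality of observables and generators in classical and quantum mechanics.
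J.\ Math.\ Phys.\ {\bf 15}, 764-769 (1974).

\bibitem{IL}
Iochum, B., Loupias, G.: Banach-power-associative algebras and J-B algebras.
Ann.\ Inst.\ H.\ Poincar\'e Phys.\ Th\'eor.\ {\bf 43}, 211-225 (1985).

\bibitem{JNW}
Jordan, P., von Neumann, J., Wigner, E.: On an algebraic generalization of the quantum mechanical formalism.
Ann.\ Math.\ {\bf 35}, 29-64 (1934).

\bibitem{Kl}
Kleinfeld, E.: Simple alternative rings.
Ann.\ Math.\ {\bf 58}, 544-547 (1953).

\bibitem{Ko52}
Kokoris, L.~A.: Power-associative commutative algebras of degree two.
Proc.\ Nat.\ Acad.\ Sci.\ USA {\bf 38}, 534-537 (1952).

\bibitem{Ko56}
Kokoris, L.~A.: Simple power-associative algebras of degree two.
Ann.\ Math.\ {\bf 64}, 544-550 (1956).

\bibitem{Ku}
Kurepa, S.: The Cauchy functional equation and scalar product in vector spaces.
Glasnik Mat.-Fiz.\ Astronom.\ {\bf 19}, 23-36 (1964).

\bibitem{vN}
von Neumann, J.: On an algebraic generalization of the quantum mechanical formalism (Part I).
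Mat.\ Sbornik {\bf 1}, 415-484 (1936).

\bibitem{Segal}
Segal, I.~E.: Postulates for general quantum mechanics.
Ann.\ Math.\ {\bf 48}, 930-948 (1947).

\bibitem{VO}
Vassilevich, D., Oliveira, F.~M.~C.: Nearly associative deformation quantization.
Lett.\ Math.\ Phys.\ {\bf 108}, 2293-2301 (2018).

\bibitem{Zel}
Zelmanov, E.~I.: On prime Jordan algebras. II.
Siberian Math.\ J.\ {\bf 24}, 73-85 (1983).

\bibitem{ZSSS}
Zhevlakov, K.~A., Slin'ko, A.~M., Shestakov, I.~P., Shirshov, A.~I.:
Rings that are nearly associative. Academic Press, New York (1982).
\end{thebibliography}
\end{document}
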